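# A short proof that the ABCT variety V(3,n) is a positive geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Ventura proved Lam's conjecture that the ABCT variety $V(3,n)$ is a positive geometry, and they described its faces. We give a much shorter proof of their full theorem. Each face that is not a positroid variety contains a dense copy of $M_{0,r}$ times a torus, where its canonical form is the Parke–Taylor form times the invariant form. One coordinate computation gives the poles and residues. Normality and the Cohen–Macaulay property follow by completing a product in the equation of a conic. This argument also shows that all faces have rational singularities.

## 1. Introduction

Fix $n\ge5$. A point $[M]\in \mathrm{Gr}(3,n)$ is the row span of a matrix with columns $c_1,\dots,c_n$, and $p_{jkl}=\det(c_j,c_k,c_l)$. Applying $\nu(x,y)=(x^2,xy,y^2)$ to each column defines a rational map $\theta:\mathrm{Gr}(2,n)\dashrightarrow \mathrm{Gr}(3,n)$. The *ABCT variety* $V=V(3,n)$ is the closure of its image [ABCT]. All subvarieties and intersections carry the reduced structure. For a subvariety $X$ of a Grassmannian, $X_{\ge0}$ is its intersection with the totally nonnegative Grassmannian.

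Throughout, $P=(I_1,\dots,I_r)$ is a partition of a subset $S\subseteq[n]$ into $r\ge5$ nonempty blocks. Put $N=|S|$, and write $\bar j=i$ when $j\in I_i$. Call $P$ *cyclic* if $I_1,\dots,I_r$ are consecutive intervals in the cyclic order of $S$. We use three closed subvarieties of $\mathrm{Gr}(3,n)$.

- $\Pi_P$ is the locus where the columns outside $S$ vanish and each block has rank at most 1. There we can write $c_j=\lambda_jv_{\bar j}$ with $v_1,\dots,v_r\in\mathbb C^3$.
- $V_P\subseteq\Pi_P$ is the locus where some nonzero quadratic form vanishes on all columns.
- For $[r]=A\sqcup B$ with $|A|,|B|\ge2$, $L_{A|B}\subseteq V_P$ is the locus where the blocks indexed by $A$ together have rank at most 2, and likewise for $B$.

The *faces* of a positive geometry are the geometry itself and its iterated boundary components.

**Theorem 1.**

1. $(V,V_{\ge0})$ is a normal positive geometry with canonical form $\theta_*\Omega_{\mathrm{Gr}(2,n)}$, and $V_{\ge0}$ is the closure of $\theta(\mathrm{Gr}(2,n)_{>0})$.
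2. Its faces are the pairs $(F,F_{\ge0})$ where $F$ is either
   - $V_P=V\cap\Pi_P$ with $P$ cyclic, or
   - a positroid variety contained in some $L_{A|B}$, with $P$ cyclic and $A$ a cyclic interval. Such an $L_{A|B}$ is itself a positroid variety.

   Every positroid variety contained in $V$ occurs in this list.
3. Each face $F$ equals $V\cap\Pi(F)$, where $\Pi(F)$ is the smallest positroid variety containing $F$. The map $F\mapsto\Pi(F)$ identifies the face poset with the induced subposet of positroid varieties whose cell meets $V$. This poset is graded by dimension.
4. Every face is irreducible and rational, and has rational singularities. In particular it is normal, regular in codimension one, and Cohen–Macaulay. Moreover $\dim V_P=N+r-4$ and $\dim L_{A|B}=N+r-5$.

These are the expected dimensions. One counts 5 for a conic (4 for a line pair), $r$ for the points and $N$ for the scalars, and subtracts $\dim \mathrm{GL}_3=9$. The analogous loci with $r\le4$, or with $|A|=1$, are positroid varieties contained in $V$, so part 2 covers them.

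**Previous work.** Caminata, Giansiracusa, Moon and Schaffler showed that the variety of $n$ points on a conic in $(\mathbb P^2)^n$ is normal and Cohen–Macaulay [CGMS]; see also [CMS]. Agostini, Ramesh and Shen showed that $V$ is a Cohen–Macaulay determinantal variety [ARS]. Lam conjectured that it is a positive geometry [L3, Conjecture 4.10].

Apart from rational singularities, Theorem 1 is the main theorem of Shen and Ventura [SV, Theorem 1.1], and the description of the faces is theirs. Their proof is the only one I know. It computes the pushforward in matrix coordinates, finds the ideals of the faces, and proves normality using Jacobians and a GIT quotient. It then treats $n=6$ separately and runs an induction through a theory of fibrations and retracts of positive geometries.

**What is new.** The contribution is a proof that needs none of those steps. It uses no result of [SV], [ARS], [CGMS] or [CMS], and no computer calculation. It treats all the $V_P$ at once, using two observations.

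- The incidence variety of points on a conic through three fixed points is locally toric (§3).
- Collisions of points and degenerations of the conic are seen in the same coordinates on $M_{0,r}$. The two charts differ by a rescaling of columns, which does not change the form (§5).

The proof also gives rational singularities and the full divisor of the canonical form. The first of these secures two delicate steps. In general the Cohen–Macaulay property does not descend along birational morphisms, and a normal rational variety can have nonzero regular top forms on its smooth locus.

Several ingredients are borrowed. The incidence variety appears in [CMS, ARS], and pushing forward a Koszul complex is Kempf's method [We]. The form of §4 is the twistor string measure [RSV, ABCT]. The factorization of the Parke–Taylor form is classical [BCS], [L3, §1].

## 2. Definitions and quoted results

We use the definition of [ABL, L2], as does [SV]. Let $X$ be an irreducible normal projective variety of dimension $d$, defined over $\mathbb R$. Let $X_{\ge0}\subseteq X(\mathbb R)$ be a semialgebraic set that is the closure of its interior, and let this interior be an oriented $d$-manifold. The *facets* are the irreducible components $D$ of the Zariski closure of the boundary of $X_{\ge0}$. Each comes with the closure of the interior of $D\cap X_{\ge0}$ in $D(\mathbb R)$, and with the boundary orientation.

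The pair $(X,X_{\geq 0})$ is a *normal positive geometry* if its facets are normal positive geometries of dimension $d-1$, and there is a unique rational $d$-form with simple poles along the facets, no other poles, and residues equal to their canonical forms. This form is the *canonical form*. For a point it is $\pm1$, according to the orientation.

**Signs.** We set $\operatorname{Res}_{t=0}(\eta\wedge dt/t)=\eta|_{t=0}$. If $\eta\wedge dt$ orients $\{t>0\}$, then $\eta$ orients its boundary. So the residue of a positive form is positive. Descending to a point shows that a canonical form of constant sign is positive. We will orient each region by a nowhere vanishing form, so it suffices to compute forms up to sign.

We quote five standard facts, none of which concerns $V$.

**(F1) Positroids** [Po, KLS]. The nonnegative Grassmannian is partitioned into cells according to which Plücker coordinates vanish. The Zariski closure $\Pi$ of a cell $\Pi_{>0}$ is a *positroid variety*. It is irreducible and rational, with rational singularities. The set $\Pi_{\ge0}$ is the union of the cells of the positroid varieties contained in $\Pi$. For cyclic $P$, the variety $\Pi_P$ is a positroid variety, and on its cell $p_{jkl}\ne0$ exactly when $j,k,l$ lie in three different blocks. If some Plücker coordinate vanishes at a point of $\mathrm{Gr}(3,r)_{\ge0}$, then so does some $p_{i,i+1,i+2}$, with indices mod $r$.

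**(F2) Their forms** [L2, Theorems 8 and 9], [ABL, §5.5]. Each $(\Pi,\Pi_{\ge0})$ is a normal positive geometry with interior $\Pi_{>0}$. Its faces are its positroid subvarieties with their nonnegative parts, and its canonical form $\Omega_\Pi$ has no zeros. In a standard affine chart, $\Omega_{\mathrm{Gr}(2,n)}$ is the volume form divided by $\pm\prod_i p_{i,i+1}$.

**(F3) Bridges** [A+], [L1, §§7 and 13], [Ka]. Apply the column operation $c_j\mapsto c_j+\alpha c_{j\pm1}$, for all $\alpha\in\mathbb C$, to a positroid variety $\Pi'$. Suppose the closure $\Pi$ of the resulting set has dimension $\dim\Pi'+1$. Then $\Pi$ is a positroid variety, birationally parametrized by $\Pi'\times\mathbb C$. Its cell is the image of $\Pi'_{>0}\times\mathbb R_{>0}$, and $\Omega_\Pi=\pm\Omega_{\Pi'}\wedge d\log\alpha$. (The operation adds a bridge to a reduced plabic graph, and the hypothesis says that the graph stays reduced.)

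**(F4) Rational singularities.** A variety $X$ has rational singularities if some resolution $f$ satisfies $f_*\mathcal O=\mathcal O_X$ and $R^if_*\mathcal O=0$ for $i>0$. Then $X$ is normal and Cohen–Macaulay, and regular top forms on its smooth locus extend to any resolution [KM, §5.1]. Normal toric varieties have rational singularities [CLS, Theorem 11.4.2]. If a reductive group acts on an affine variety with rational singularities, then the quotient has rational singularities [Bo].

**(F5) Zariski's main theorem.** An injective morphism between irreducible complex varieties of equal dimension is an open immersion if the target is normal.

Finally, a 3-cycle is even, so rotating the columns preserves $\mathrm{Gr}(3,n)_{\ge0}$. We use this freely.

## 3. Singularities

Let $V_P^\circ\subseteq V_P$ be the open set where $p_{jkl}\ne0$ whenever $j,k,l$ lie in three different blocks. It is nonempty, as one sees by taking $r$ distinct points on a smooth conic.

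**Proposition 2.** *For every $P$, the variety $V_P$ is irreducible and has rational singularities.*

*Proof.* Each nonempty chart $V_P\cap\{p_{jkl}\ne0\}$ contains $V_P^\circ$, so it suffices to prove both claims for such a chart. Normalize $c_j,c_k,c_l$ to be $e_1,e_2,e_3$. The other columns in these three blocks are arbitrary multiples of the $e_i$. They contribute an affine space factor, which we ignore. There remain $m=r-3\ge2$ blocks, which we number $1,\dots,m$.

A conic through $e_1,e_2,e_3$ has equation $q=q_1yz+q_2xz+q_3xy=0$. Write $v_i=(x_i,y_i,z_i)$, and consider the scheme
$$\widetilde Y=\{q(v_1)=\dots=q(v_m)=0\}\subseteq\mathbb C^{3m}\times\mathbb P^2 .$$
Let $\pi:\widetilde Y\to Y$ be the projection onto its image in $\mathbb C^{3m}$.

*Step 1: $\widetilde Y$ is locally toric.* Where $q_3=1$, put $\xi_i=x_i+q_1z_i$ and $\eta_i=y_i+q_2z_i$. The equations become
$$\xi_i\eta_i=q_1q_2z_i^2\qquad(1\le i\le m).$$
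So the coordinate ring is spanned by the monomials divisible by no $\xi_i\eta_i$. The substitution $\eta_i=q_1q_2z_i^2/\xi_i$ sends these bijectively to the Laurent monomials $q_1^{a}q_2^{b}\prod_i z_i^{g_i}\xi_i^{d_i}$ with
$$a,\,b\ \ge\ \sum_i\max(0,-d_i),\qquad g_i\ \ge\ 2\max(0,-d_i).$$
These inequalities define a convex rational polyhedral cone of dimension $2m+2$. Hence this chart is a normal toric variety. The charts $q_1=1$ and $q_2=1$ are symmetric, and the three overlap. So $\widetilde Y$ is reduced and irreducible of codimension $m$, and it has rational singularities.

*Step 2: $Y$ has rational singularities.* By Step 1, the ideal sheaf $\mathcal I$ of $\widetilde Y$ has a Koszul resolution $\cdots\to K_2\to K_1\to\mathcal I\to0$, where $K_h$ is a sum of copies of $\mathcal O_{\mathbb P^2}(-h)$. The cohomology of line bundles on $\mathbb P^2$ gives $H^i(K_h)=0$ for $i\ge h\ge1$. Hence $H^i(\mathcal I)=0$ for $i\ge1$.

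It follows that $H^i(\mathcal O_{\widetilde Y})=0$ for $i\ge1$, and that every regular function on $\widetilde Y$ comes from $\mathbb C^{3m}$. Since $Y$ is affine, this says that $\pi_*\mathcal O_{\widetilde Y}=\mathcal O_Y$ and that the higher direct images vanish. Also $\pi$ is birational, because five distinct points of a smooth conic determine it. Composing $\pi$ with a resolution of $\widetilde Y$ proves the claim.

*Step 3: restore the columns.* Let $(\mathbb C^*)^m$ act on $Y\times\prod_{i\le m}\mathbb C^{I_i}$ by $v_i\mapsto\tau_iv_i$ and $\lambda_j\mapsto\tau_{\bar j}^{-1}\lambda_j$. The invariant ring is generated by the entries of the vectors $\lambda_jv_{\bar j}$. A quotient map is surjective, so the quotient is exactly our chart of $V_P$. It is irreducible, and it has rational singularities by (F4). ∎

## 4. The open part and its form

Let $M_{0,r}$ be the moduli space of $r$ distinct points on $\mathbb P^1$. Let $M_{0,r}^+$ be the set of real configurations in which the points occur in cyclic order. Put $T=(\mathbb C^*)^S/\mathbb C^*$, with positive part $T_{>0}$.

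A *gauge* is a choice of vectors $u_1,\dots,u_r\in\mathbb C^2$ that represent the points and depend regularly on $M_{0,r}$. All our gauges are defined over $\mathbb R$. Write $\langle ik\rangle=\det(u_i,u_k)$. The *standard gauge* is
$$u_i=(1,s_i)\ \ (i<r),\qquad u_r=(0,1),\qquad s_1=0,\quad s_{r-1}=1 .$$
Any gauge defines a map
$$M_{0,r}\times T\longrightarrow V_P^\circ,\qquad c_j=\lambda_j\,\nu(u_{\bar j}).\tag{1}$$
The Vandermonde formula gives
$$p_{jkl}=\lambda_j\lambda_k\lambda_l\,\langle\bar j\bar k\rangle\langle\bar j\bar l\rangle\langle\bar k\bar l\rangle .\tag{2}$$
Since $\nu$ is $\mathrm{GL}_2$-equivariant, a change of gauge only multiplies the $\lambda_j$ by functions on $M_{0,r}$. At real points these factors are squares of real numbers.

**Lemma 3.** *The map (1) is an isomorphism, so $V_P$ is rational of dimension $N+r-4$. If $P$ is cyclic, it identifies $M_{0,r}^+\times T_{>0}$ with $V_{P,>0}:=V_P^\circ\cap \mathrm{Gr}(3,n)_{\ge0}$.*

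*Proof.* On $V_P^\circ$, no three of the $r\ge5$ points $[v_i]$ are collinear. So the conic through them is smooth and unique. It is projectively equivalent to $\nu(\mathbb P^1)$, so (1) is onto. The map is injective because $[M]$ determines the pointed conic, and only scalar matrices fix four points in general position. Now apply Proposition 2 and (F5).

For positivity we may use the standard gauge. By (2), the set $M_{0,r}^+\times T_{>0}$ maps into $V_{P,>0}$. Conversely, take a point of $V_{P,>0}$. Choose one column in each block and label it by its block. For $i<j<k<r$ and any fifth index $h$, (2) gives
$$\frac{s_j-s_i}{s_k-s_j}=\frac{p_{hij}\,p_{hkr}}{p_{hjk}\,p_{hir}} .$$
Sorting the indices produces the same sign in the numerator and the denominator, so this ratio is positive. Hence $s_1<\dots<s_{r-1}$. By (2), all products $\lambda_j\lambda_k\lambda_l$ over three different blocks now have the same sign. So all the $\lambda_j$ have the same sign. ∎

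For a tuple $z=(z_0,\dots,z_k)$ put $\omega(z)=\bigwedge_{i\geq 1} d\log(z_i/z_0)$. Up to sign, this does not depend on the order of the entries. For a tuple $x=(x_1,\dots,x_a)$ with $\{x_1,x_a\}=\{0,1\}$ put
$$\sigma(x)=\frac{dx_2\wedge\dots\wedge dx_{a-1}}{\prod_{i<a}(x_{i+1}-x_i)}=\pm\,\omega(x_2-x_1,\dots,x_a-x_{a-1}).$$

In a gauge in which three vectors $u_e,u_f,u_g$ are constant, the *Parke–Taylor form* on $M_{0,r}$ is
$$\mathrm{PT}=\pm\langle ef\rangle\langle fg\rangle\langle ge\rangle\,\frac{\bigwedge_{i\ne e,f,g}\det(u_i,du_i)}{\langle12\rangle\langle23\rangle\cdots\langle r1\rangle}.\tag{3}$$
It does not depend on these choices. Indeed, it is the quotient of the invariant form $\bigwedge_i\det(u_i,du_i)/\prod_i\langle i,i+1\rangle$ on $(\mathbb P^1)^r$ by the invariant volume of $\mathrm{PGL}_2$. In the standard gauge, $\mathrm{PT}=\pm\sigma(s)$.

Define
$$\Omega_P=\mathrm{PT}\wedge\omega(\lambda).$$
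Since $\mathrm{PT}$ has top degree on $M_{0,r}$, **multiplying the $\lambda_j$ by functions on $M_{0,r}$ does not change $\Omega_P$.** In particular, $\Omega_P$ does not depend on the gauge. It is regular and nowhere zero on $V_P^\circ$, and we use it to orient $V_{P,>0}$.

**Lemma 4.** *Let $P_0=(\{1\},\dots,\{n\})$. Then $V=V_{P_0}$, $\ \theta(\mathrm{Gr}(2,n)_{>0})=V_{P_0,>0}$, and $\theta_*\Omega_{\mathrm{Gr}(2,n)}=\pm\Omega_{P_0}$.*

*Proof.* Use the standard gauge. The matrices with columns $\mu_iu_i$ identify $M_{0,n}\times T$ with the open set of $\mathrm{Gr}(2,n)$ where no Plücker coordinate vanishes. They identify $M_{0,n}^+\times T_{>0}$ with $\mathrm{Gr}(2,n)_{>0}$. In these coordinates, $\theta$ is the identity on $M_{0,n}$ and is given by $\lambda_i=\mu_i^2$ on $T$. Since $V_{P_0}$ is irreducible, the first two claims follow from Lemma 3.

Set $\mu_1=1$ and $h=1/\mu_n$. In the chart where the first and last columns form the identity matrix, the other columns are $\mu_i(1,hs_i)$. By (F2),
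$$\Omega_{\mathrm{Gr}(2,n)}=\pm\frac{\bigwedge_{1<i<n}\mu_i\,d\mu_i\wedge d(hs_i)}{h^{n-2}\prod_{1<i<n}\mu_i^2\ \prod_{i\le n-2}(s_{i+1}-s_i)}=\pm\,\sigma(s)\wedge\omega(\mu).$$
The pushforward is the sum over the $2^{n-1}$ local inverses of the squaring map of $T$. On each of them $\omega(\mu)=2^{-(n-1)}\omega(\lambda)$. ∎

In particular, $V\cap\Pi_P=V_P$ for every $P$. We fix the sign of $\Omega_{P_0}$ so that it equals the pushforward.

## 5. The boundary

In this section $P$ is cyclic, and we write $X=V_P$, $X^\circ=V_P^\circ$ and $X_{>0}=V_{P,>0}$. Consider three kinds of subvarieties of $X\setminus X^\circ$.

- A *deletion* is $V_{P\setminus j}=X\cap\{c_j=0\}$, where $j$ lies in a block of size at least 2.
- A *collision* is $V_{P/A}$, where $r\ge6$, the set $A\subset[r]$ has two elements, and $P/A$ merges the two blocks indexed by $A$.
- A *line pair* is an $L_{A|B}$.

We call these subvarieties *special*. We call one *cyclic* if it is a deletion or if $A$ is a cyclic interval of $[r]$.

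All of them are irreducible. For deletions and collisions this is Proposition 2. A line pair is the image of an open subset of an affine space, obtained by writing the $v_i$ on each side as linear combinations of two vectors.

**Lemma 5.** *Every point of $X\setminus X^\circ$ lies in a special subvariety. Every point of $X_{\ge0}\setminus X_{>0}$ lies in a cyclic one.*

*Proof.* Assume the point lies in no deletion. Let $v_i$ be a column in the block $I_i$. The other columns of that block are nonzero multiples of $v_i$, so some three of the $v_i$ are dependent.

Suppose two of the $v_i$ are dependent. If $r\ge6$, the point lies in a collision. If $r=5$, it lies in $L_{A|B}$ for any triple $A$ containing those two indices. Otherwise the conic contains three distinct collinear points, so it is a union of two lines. This splits $[r]$ into two sets of rank at most 2. If one of them has fewer than two elements, enlarge it to two. This proves the first claim.

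Now let the point be nonnegative, and index Plücker coordinates by blocks. If two cyclically consecutive $v_i$ are dependent, the argument above gives a cyclic special subvariety. So assume that no two are; in particular no $v_i$ is zero.

By (F1), three consecutive $v_i$ lie in a 2-dimensional subspace $H$. Extend them to a maximal cyclic interval of vectors in $H$, and rotate so that this interval is $\{1,\dots,a\}$. If $a\ge r-2$, take the line pair with $A=\{1,\dots,r-2\}$. Otherwise $3\le a\le r-3$, and maximality gives $p_{1,2,a+1}>0$ and $p_{12r}>0$. There are two cases.

*Case 1: $v_3=\gamma v_1$.* Then $0\le p_{23r}=-\gamma p_{12r}$, so $\gamma<0$. For $3<j<k$, both $p_{1jk}$ and $p_{3jk}=\gamma p_{1jk}$ are nonnegative, so both vanish. Thus $v_4,\dots,v_r$ are proportional modulo $v_1$, and so have rank at most 2. Take $A=\{1,2,3\}$.

*Case 2: $[v_1],[v_2],[v_3]$ are distinct.* Then the conic is $\mathbb P(H)\cup\mathbb P(H')$ for some $H'$. Suppose $v_j=\alpha v_1+\beta v_2$ with $a+1<j<r$. The four minors
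$$p_{2,a+1,j}=\alpha\,p_{1,2,a+1},\qquad p_{2jr}=-\alpha\,p_{12r},\qquad p_{1,a+1,j}=-\beta\,p_{1,2,a+1},\qquad p_{1jr}=\beta\,p_{12r}$$
are nonnegative. This forces $v_j=0$, a contradiction. So $v_{a+1},\dots,v_r$ lie outside $H$, hence in $H'$. Take $A=\{1,\dots,a\}$. ∎

A cyclic deletion or collision is $D=V_{P'}$ for a cyclic $P'$ with at least five blocks. In that case put $D_{>0}=V_{P',>0}$ and $\Omega_D=\Omega_{P'}$. The next lemma shows that a cyclic line pair $D$ is a positroid variety. In that case $D_{>0}$ and $\Omega_D$ denote its cell and its canonical form.

**Lemma 6.** *Let $D$ be special. There is a smooth open chart of $X$, defined over $\mathbb R$, with a coordinate $t$ such that $\{t\ne0\}=X^\circ$ and $\{t=0\}$ is dense in $D$. In particular $D$ is a divisor.*

*(a) If $D$ is not cyclic, then $\Omega_P$ has no pole along $D$.*

*(b) A cyclic line pair is a positroid variety.*

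*(c) If $D$ is cyclic, then $\Omega_P$ has a simple pole along $D$ with residue $\pm\Omega_D$. The chart contains $D_{>0}$. Near each point of $D_{>0}$, a real point with $t\ne0$ lies in $X_{\ge0}$ if and only if $t>0$.*

*Proof.* **Deletions.** In (1), normalize $\lambda_k=1$ for some $k\ne j$, and allow $t=\lambda_j$ to vanish. By Lemma 3, the extended map is a bijection onto $X^\circ\sqcup V_{P\setminus j}^\circ$. So it is a chart by (F5). In it, $\Omega_P=\pm\Omega_{P\setminus j}\wedge dt/t$. The claims about real points follow from Lemma 3.

**The other charts.** Put $B=[r]\setminus A$ and use the gauge
$$u_i=(1,\,tx_i)\quad(i\in A),\qquad u_i=(y_i,\,1)\quad(i\in B).$$
Here two of the $x_i$ are fixed to be $0$ and $1$, and so are two of the $y_i$. Let $U$ be the set of $(t,x,y)$ such that the $x_i$ are distinct, the $y_i$ are distinct, and all $tx_iy_k\ne1$. Then $U\cap\{t\ne0\}=M_{0,r}$.

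For a collision, map $U\times T$ to $X$ by (1). At $t=0$, this is the isomorphism (1) for $P/A$.

For a line pair, map $U\times T$ to $X$ by $c_j=\lambda_jw_{\bar j}$, where
$$w_i=(1,\,x_i,\,tx_i^2)\quad(i\in A),\qquad w_i=(ty_i^2,\,y_i,\,1)\quad(i\in B).$$
The matrix $\operatorname{diag}(1,t,t)$ sends $w_i$ to $\nu(u_i)$ for $i\in A$, and to $t\,\nu(u_i)$ for $i\in B$. So for $t\ne0$ this map is (1), with $\lambda_j$ replaced by $t\lambda_j$ when $\bar j\in B$.

At $t=0$ the points lie on two lines, and the four fixed points are
$$(1,0,0),\quad(1,1,0),\quad(0,1,1),\quad(0,0,1).$$
These form a projective frame. Hence the map is injective on $\{t=0\}$. Its image is the dense open subset of $L_{A|B}$ where all $\lambda_j\neq0$ and the $r$ points are distinct and avoid the intersection of the two lines.

In both cases the map $U\times T\to X$ is injective, so it is a chart by (F5). In both charts $\Omega_P=\mathrm{PT}\wedge\omega(\lambda)$.

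**The order of the pole.** Let $\kappa$ be the number of maximal cyclic intervals in $A$. Apply (3) with the constant vectors $(1,0)$, $(0,1)$ and $(1,1)$. The numerator is $\pm t^{|A|-2}\,dx\wedge dy\wedge dt$, where $dx$ and $dy$ are the volume forms in the free variables. In the denominator, the $|A|-\kappa$ consecutive pairs inside $A$ each contribute a factor $t(x_{i+1}-x_i)$. All other factors are units on $U$. Therefore
$$\operatorname{ord}_D\Omega_P=\kappa-2.\tag{4}$$
This proves (a).

Now let $\kappa=1$. Rotate so that $A=\{1,\dots,a\}$, and fix $x_1=y_r=0$ and $x_a=y_{a+1}=1$. The same computation gives
$$\Omega_P=\pm\,\sigma(x)\wedge\sigma(y)\wedge\omega(\lambda)\wedge\frac{dt}{t(1-t)} .\tag{5}$$
Let $\Delta$ be the subset of $\{t=0\}$ given by
$$0=x_1<\dots<x_a=1,\qquad 1=y_{a+1}>\dots>y_r=0,\qquad\lambda\in T_{>0}.$$
The marked points of $\mathbb P^1$ are $0,\,tx_2,\dots,t,\ 1,\,1/y_{a+2},\dots,\infty$. Near $\Delta$ and for $t\ne0$, they are in cyclic order exactly when $t>0$. By Lemma 3 and (5), it remains to prove (b) and the identities
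$$D_{>0}=\Delta,\qquad\Omega_D=\pm\,\sigma(x)\wedge\sigma(y)\wedge\omega(\lambda).\tag{6}$$
For a collision $\sigma(x)=1$, and (6) follows from Lemma 3 and (3) applied to $P/A$.

**Proof of (b) and (6) for a line pair.** Discard the zero columns and rotate, so that $S=[N]$ and $I_1\cup\dots\cup I_a=\{1,\dots,m\}$. For $1<j<N$ put
$$j'=j-1,\quad\delta_j=x_{\bar j}-x_{\overline{j'}}\quad(j\le m),\qquad\qquad j'=j+1,\quad\delta_j=y_{\bar j}-y_{\overline{j'}}\quad(j>m).$$
Exactly $r-2$ of the $\delta_j$ are nonzero. They are the successive differences of the $x_i$ and of the $y_i$. At $t=0$ we have
$$c_j=\beta_je_2+\alpha_jc_{j'},\qquad\text{where}\quad\alpha_j=\lambda_j/\lambda_{j'},\quad\beta_j=\lambda_j\delta_j .$$
So $M$ is obtained from the matrix $(\lambda_1e_1,\beta_2e_2,\dots,\beta_{N-1}e_2,\lambda_Ne_3)$ by $N-2$ bridge operations, working inward from both ends.

The row spans of the starting matrices are dense in a positroid variety $\mathbb P^{r-3}$. Its homogeneous coordinates are the nonzero $\beta_j$, its cell is $\{\beta>0\}$, and its canonical form is $\omega(\beta)$. Since $\dim D=(r-3)+(N-2)$, each operation raises the dimension by one. By (F3), $D$ is a positroid variety with cell $\{\alpha>0,\ \beta>0\}$, and
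$$\Omega_D=\pm\,\omega(\beta)\wedge\bigwedge_jd\log\alpha_j .$$
This cell clearly contains $\Delta$. Conversely, a matrix built from positive $\alpha$ and $\beta$ lies in $\Delta$ once its first and third rows are rescaled to make $x_a=y_{a+1}=1$.

To compute the form, use subscripts $A$ and $B$ for the entries with $j\le m$ and $j>m$. Choose $j\le m<k$ with $\beta_j,\beta_k\neq0$. Then
$$\Omega_D=\pm\,\omega(\lambda_A)\wedge\omega(\lambda_B)\wedge\omega(\beta_A)\wedge\omega(\beta_B)\wedge d\log(\beta_j/\beta_k).$$
Because of the first two factors, the ratios within $\lambda_A$ and within $\lambda_B$ may be treated as constants in the others. This turns $\omega(\beta_A)\wedge\omega(\beta_B)$ into $\pm\sigma(x)\wedge\sigma(y)$. Now $x$ and $y$ may be treated as constants in the last factor, which becomes $d\log(\lambda_j/\lambda_k)$. Finally, $\omega(\lambda_A)\wedge\omega(\lambda_B)\wedge d\log(\lambda_j/\lambda_k)=\pm\omega(\lambda)$. This proves (6). ∎

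## 6. Proof of Theorem 1

**Proposition 7.** *For cyclic $P$ and $X=V_P$, the pair $(X,X_{\ge0})$ is a normal positive geometry with interior $X_{>0}$ and canonical form $\Omega_P$. Its facets are the pairs $(D,D_{\ge0})$ with $D$ special and cyclic.*

*Proof.* We use induction on $\dim X$. Each cyclic special $D$ is a smaller $V_{P'}$ or a positroid variety. By induction or by (F2), it is a normal positive geometry with interior $D_{>0}$ and canonical form $\pm\Omega_D$. In particular, $D_{>0}$ is dense in $D_{\ge0}$ and Zariski dense in $D$.

The variety $X$ is normal by Proposition 2. By Lemma 3, $X_{>0}$ is an oriented manifold of full dimension, open in $X(\mathbb R)$. By Lemma 5,
$$X_{\ge0}\setminus X_{>0}=\bigcup_{D\text{ cyclic}}D_{\ge0}.$$
By Lemma 6(c), each point of $D_{>0}$ is a limit of points of $X_{>0}$, and also a limit of real points of $X$ outside $X_{\ge0}$. The same then holds for each point of $D_{\ge0}$. So $X_{>0}$ is the interior of $X_{\ge0}$, it is dense in $X_{\ge0}$, and the facets are as stated.

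The form $\Omega_P$ is regular on $X^\circ$. By Lemmas 5 and 6, its only poles are simple poles along the facets, and its residues are their canonical forms. The signs are correct by §2, because $\Omega_P$ is positive on $X_{>0}$.

Two forms with these poles and residues differ by a regular form on the smooth locus of $X$. By Proposition 2 and (F4), this difference extends to a projective resolution. That resolution is rational of positive dimension, so the difference is zero. ∎

**Part 1** follows from Proposition 7 and Lemma 4.

**Part 2.** By Proposition 7 and (F2), every face $F$ is of one of the two listed kinds, and it comes with the set $F_{\ge0}$. Put $\Pi(F)=\Pi_P$ if $F=V_P$, and $\Pi(F)=F$ otherwise. In both cases the interior $F_{>0}$ satisfies
$$F=V\cap\Pi(F),\qquad F_{>0}=V\cap\Pi(F)_{>0}\ne\varnothing.\tag{7}$$
The set $V_{\ge0}$ is the union of the interiors of its faces. So if the cell of a positroid variety $\Pi$ meets $V$, then $\Pi=\Pi(F)$ for some face $F$, and $V\cap\Pi$ is that face. This applies to $\Pi_P$ for every cyclic $P$, by Lemma 3. It also applies to every positroid variety contained in $V$. So everything in the list is a face, and every positroid variety contained in $V$ is in the list.

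**Part 3.** Suppose a positroid variety $\Pi$ contains a face $F$. By (7) it meets the cell of $\Pi(F)$, so it contains $\Pi(F)$ by (F1). Thus $\Pi(F)$ is the smallest positroid variety containing $F$. Together with (7), this gives
$$F\subseteq F'\iff\Pi(F)\subseteq\Pi(F').$$
The image of $F\mapsto\Pi(F)$ was found in the proof of part 2.

If $F\subsetneq F'$, then $F_{>0}$ and $F'_{>0}$ lie in different cells. So $F_{>0}$ lies in the boundary of $F'_{\ge0}$. Since $F_{>0}$ is Zariski dense in the irreducible variety $F$, some facet of $F'$ contains $F$. By induction, $F$ is a face of $F'$. So inclusion is the face relation, and each covering relation changes the dimension by one.

**Part 4** follows from Proposition 2 and Lemma 3 for the $V_P$, and from (F1) for the positroid varieties. The dimension of $L_{A|B}$ is given by Lemma 6. ∎

**Remark.** Formula (4) also gives the zeros of the canonical form. They lie along the line pairs $L_{A|B}$ for which $A$ consists of $\kappa\ge3$ maximal cyclic intervals, and the multiplicity is $\kappa-2$. For $V(3,6)$ the only zero is $L_{135|246}$, which matches the numerator $p_{135}$ in the formula of [SV, §4].
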